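\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newenvironment{derivation}{\begin{proof}[Derivation]}{\end{proof}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\title{\bf Exact resolution of categorical symmetries in\\ non-diagonal and non-unitary rational CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

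\begin{abstract}
We compute the categorical symmetry-resolved entanglement entropy (SREE) of an interval at finite cutoff in a rational conformal field theory (RCFT). The theory may be non-diagonal and non-unitary, and the symmetry may be any fusion category of defect lines that commute with the chiral algebra. Each sector amplitude is an integer multiple of an ordinary annulus amplitude of an orbifold. We derive an exact sum rule that expresses the total squared violation of the known asymptotic formula through torus data. It bounds the error at every cutoff and fixes its optimal exponent. As an application we complete the $\frac12E_6$ resolution of $SU(2)_{10}$, left open by Bhattacharyya, Ghosh, Pal and Santara, including the open-channel defect action. Fusion rules and annulus multiplicities turn out to suffice for this model. They do not suffice in general. We construct a diagonal unitary RCFT with two strongly symmetric boundaries that are exchanged by a symmetry of the modular data and characters, and whose SREE differ at order one.
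\end{abstract}

\section{Introduction}

A symmetry organises the states of a quantum system into sectors. In two dimensions a finite symmetry is generated by topological defect lines (TDLs), which fuse as
\begin{equation}
\cL_x\times\cL_y=\sum_z N_{xy}^{\,z}\,\cL_z
\end{equation}
and need not be invertible \cite{Chang,FFRS}. The lines form a fusion category. It is natural to ask how the entanglement of a subsystem is shared among the sectors of such a symmetry.

\paragraph{Resolving entanglement by a fusion category.}
Symmetry-resolved entanglement was first studied for groups \cite{GS,XAS,KMOP}. In a CFT, the entanglement spectrum of an interval is an annulus spectrum, with boundary conditions placed at the two entangling points \cite{OT,CT}. Categorical symmetries were considered in \cite{Saura,Das,HQ,CRZ1}. The most general result is due to Choi, Rayhaun and Zheng \cite{CRZ1}. For a unitary CFT they found the limiting probability $p_\rho$ of a sector $\rho$, and showed that the SREE approaches the full entropy plus $\log p_\rho$ as the cutoff is removed. Their companion paper \cite{CRZ2} writes the finite-cutoff amplitudes in terms of generalized half-linking numbers and Ishibashi states, and evaluates them for diagonal RCFTs. For finite groups, the corrections to the limit come from twisted sectors \cite{KMOP}.

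\paragraph{Non-diagonal and non-unitary theories.}
The argument of \cite{CRZ1} uses the fact that twisted sectors lie above the ground state. This already fails in the Lee--Yang model. Bhattacharyya, Ghosh, Pal and Santara \cite{BGPS} gave an RCFT derivation of the asymptotic formula that also covers diagonal non-unitary models. It requires the action of the TDLs on the annulus Hilbert space as an input. They left open the resolution of the $E_6$ modular invariant of $SU(2)_{10}$ by its $\frac12E_6$ lines, and argued that modular data and annulus multiplicities cannot supply that input.

\paragraph{Aim and main results.}
We remove this requirement and go beyond the asymptotic limit.
\begin{enumerate}
\item In any RCFT, each sector amplitude equals an integer times an annulus amplitude of an orbifold (Result~\ref{r:exact}). A test on fusion coefficients detects a large class of cases in which the orbifold is the original theory (Result~\ref{r:integer}). This class contains the $\frac12E_6$ problem.
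\item The deviations of the probabilities from their limits obey an exact sum rule (Result~\ref{r:sum}). In a unitary theory it reads
\begin{equation}
\sum_{a,b}Z_{ab}(q)^2\sum_\rho\frac{(p_\rho(q)-p_\rho)^2}{p_\rho}
=\sum_{x\neq 1}d_x\sum_j \frac{M^{(x)}_{jj}}{S_{0j}^2}\,\chi_j(\tilde q)^2 .
\end{equation}
Here $a,b$ run over the elementary boundaries and $M^{(x)}$ is the multiplicity matrix of the $x$-twisted sector. This gives an error bound for the SREE with the best possible exponent.
\item No general formula for the SREE can use only modular data, characters, fusion rules and annulus multiplicities (Result~\ref{r:nogo}). This holds even for the constant term in diagonal unitary theories.
\end{enumerate}
The labelling of sectors by module functors is known \cite{BBW,CHO,CRZ2}, and a link with orbifolds is suggested by the SymTFT picture of \cite{CRZ2}. Recently, duality interfaces were shown to project the entanglement spectrum onto a single group sector \cite{NPR}. Result~\ref{r:exact} turns these ideas into a formula in terms of annulus multiplicities, with no assumption of unitarity. To our knowledge the sum rule, the $\frac12E_6$ resolution and the counterexample are new.

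Section~\ref{s:setup} fixes the setting, and Section~\ref{s:sree} derives the general formulas. Sections~\ref{s:unitary} and \ref{s:nonunitary} treat unitary and non-unitary models, and Section~\ref{s:end} concludes. Two appendices supply the remaining steps.

\section{Background and setup}\label{s:setup}

We take the chiral algebra $\mathcal V$ to be a strongly rational vertex operator algebra, so its modules form a modular tensor category $\cC$ \cite{Huang}. The simple modules $R_i$ have weights $h_i$ and characters $\chi_i$, and $0$ labels the vacuum. The matrix $S$ is symmetric and unitary, $S_{\bar\imath j}=\overline{S_{ij}}$, and $S_{0j}$ is real and non-zero. The torus partition function is $\sum_{k,l}M_{kl}\chi_k\bar\chi_l$.

As in \cite{BGPS}, we assume that a unique primary $\Omega$ has the lowest weight. We set $c_{\rm eff}=c-24h_\Omega$ and write $m_\Omega$ for the dimension of the lowest level of $R_\Omega$. In a unitary theory $\Omega=0$ and $m_\Omega=1$. All boundaries and lines below preserve $\mathcal V$.

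\subsection*{Boundaries and defect lines}

We use the standard algebraic description of a full RCFT \cite{FRS,FFRS,Ostrik}. The boundary conditions form an indecomposable semisimple right module category $\cM$ over $\cC$. Its simple objects $a,b,\dots$ are the elementary boundaries. The annulus Hilbert space and partition function are
\begin{equation}\label{annulus}
\cH_{ab}=\bigoplus_i\Hom(b,a\ract i)\otimes R_i,\qquad
Z_{ab}(q)=\sum_i n_{ia}^{\,b}\,\chi_i(q).
\end{equation}
The matrices $(n_i)_{ab}=n_{ia}^{\,b}=\dim\Hom(b,a\ract i)$ represent the fusion rules and obey $n_{\bar\imath}=n_i^T$. They are called the NIM-rep.

The TDLs form the fusion category $\cD$ of $\cC$-module functors from $\cM$ to itself. A line $x$ sends $a$ to $x\lact a$. The matrices $(\tilde n_x)_{ab}=\tilde n_{xa}^{\,b}=\dim\Hom(b,x\lact a)$ commute with the $n_i$. We identify $x\lact(a\ract i)$ with $(x\lact a)\ract i$ and suppress all associators.

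The symmetry to be resolved is any full fusion subcategory $\cF\subseteq\cD$. Sums over $x$ run over its simple lines. We write $d_x$ for the Perron--Frobenius dimension and put $D_\cF=\sum_x d_x^2$. The value $\langle x\rangle$ of an empty loop equals $d_x$ in a unitary theory, but it can be negative otherwise. Two boundaries lie in the same \emph{orbit} if $\tilde n_{xa}^{\,b}>0$ for some $x\in\cF$.

\paragraph{Transparent bulk fields.}
Let $M^\cF_{kl}$ count the bulk primaries of type $(k,l)$ that every line of $\cF$ can cross freely. A loop of $x$ acts on such a field as $\langle x\rangle$. Conversely, every line of $\cF$ can be slid across the weighted loop $\sum_x\langle x\rangle\cL_x$, which is the usual cloaking property \cite{BR}. Hence
\begin{equation}\label{transparent}
\sum_x\langle x\rangle\,\cL_x\Big/\sum_x\langle x\rangle^2
\end{equation}
projects onto the transparent fields. So $M^\cF$ is fixed by the closed-channel eigenvalues of the TDLs.

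\subsection*{The closed channel and the ground state}

For an interval of length $L$ and cutoff $\epsilon$, put $W=2\log(L/\epsilon)$. The open and closed nomes are $q=e^{-2\pi^2/W}$ and $\tilde q=e^{-2W}=(\epsilon/L)^4$. They are related by $\chi_i(q)=\sum_jS_{ij}\chi_j(\tilde q)$.

The $n_i$ are commuting normal matrices. By the Verlinde formula their joint eigenvalues have the form $\overline{S_{ij}}/S_{0j}$. Unitarity of $S$ then shows that
\begin{equation}\label{Pi}
\Pi_j=S_{0j}\sum_iS_{ij}\,n_i
\end{equation}
are mutually orthogonal Hermitian projectors that sum to the identity. In terms of them,
\begin{equation}\label{closed}
Z_{ab}(q)=\sum_j\frac{(\Pi_j)_{ab}}{S_{0j}}\,\chi_j(\tilde q).
\end{equation}

As $\tilde q\to0$, the positive ratio $\chi_i(q)/\chi_\Omega(\tilde q)$ tends to $S_{i\Omega}$. Therefore $S_{i\Omega}/S_{0\Omega}$ is a non-negative character of the fusion ring, and so equals $d_i$ \cite{Gannon}. Since $\cM$ is indecomposable, all entries of $\Pi_\Omega$ are then positive. By Perron's theorem $\Pi_\Omega$ has rank one. This defines positive boundary factors $g_a$ with
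\begin{equation}\label{g}
(\Pi_\Omega)_{ab}=S_{0\Omega}\,g_ag_b,\qquad Z_{ab}(q)\sim g_ag_b\,\chi_\Omega(\tilde q).
\end{equation}
We extend $g$ additively to all objects of $\cM$. Each $\tilde n_x$ commutes with $\Pi_\Omega$, so it acts on the vector $g$ by a positive character of the defect fusion ring. Thus
\begin{equation}\label{gmult}
g(m\ract i)=d_i\,g(m),\qquad g(x\lact m)=d_x\,g(m).
\end{equation}
Equations \eqref{Pi}--\eqref{g} hold for any indecomposable semisimple module category over $\cC$. We will also apply them to an orbifold.

\section{Symmetry-resolved entanglement entropy at finite cutoff}\label{s:sree}

Place the boundaries $a$ and $b$ at the entangling points. The reduced density matrix of the vacuum is $q^{L_0-c/24}/Z_{ab}(q)$ on $\cH_{ab}$. The symmetry acts through lines stretched across the interval. A line $x\in\cF$ ends on topological junctions $u\in\Hom(x\lact a,a)$ and $v\in\Hom(b,x\lact b)$. It commutes with $\mathcal V$ and acts on the multiplicity spaces in \eqref{annulus} by
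\begin{equation}\label{lasso}
\widehat\cL_{x;u,v}\,f=(u\ract i)\circ(x\lact f)\circ v,\qquad f\in\Hom(b,a\ract i).
\end{equation}
These are the boundary lasso operators of \cite{CRZ1}; see \cite{KV} for their RCFT description. They span an algebra $\cA_{ab}$. The \emph{sectors} $\rho$ are the isotypic components of $\cH_{ab}$ under $\cA_{ab}$, and $Z^\rho_{ab}$ is the trace of $q^{L_0-c/24}$ over one sector. This is the observable of \cite{CRZ1}, which \cite{BGPS} also adopts. The sector probability and the resolved R\'enyi entropy are
\begin{equation}
p_\rho(q)=\frac{Z^\rho_{ab}(q)}{Z_{ab}(q)},\qquad
S_n(\rho)=\frac1{1-n}\log\frac{Z_{ab}^\rho(q^n)}{Z^\rho_{ab}(q)^n}.
\end{equation}
We write $p_\rho$ for the limit of $p_\rho(q)$ as $\epsilon\to0$, and $S_n$ for the unresolved entropy.

\subsection*{Sectors as boundaries of an orbifold}

The lines of $\cF$ that can end on $a$ assemble into an algebra $A=A_a$ in $\cF$. This is the internal endomorphism algebra of $a$, defined by $\Hom(x,A)=\Hom(x\lact a,a)$. Thus
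\begin{equation}
A=\bigoplus_x\tilde n_{xa}^{\,a}\,x,\qquad d_A=\sum_x\tilde n_{xa}^{\,a}\,d_x .
\end{equation}
Let $\widehat\cM$ be the category of objects $m\in\cM$ equipped with an action $A\lact m\to m$. It is again a right module category over $\cC$. It describes the boundaries of the generalized orbifold by $A$ \cite{FFRS2}. The boundary $a$, with its canonical action $e:A\lact a\to a$, is a simple object $\hat a$ of $\widehat\cM$.

We use three standard facts. The subcategory $\cM_a$ spanned by the orbit of $a$ is equivalent to the category of right $A$-modules in $\cF$ \cite{Ostrik}. Consequently, evaluation on $a$ is an equivalence \cite[\S7.11]{EGNO}
\begin{equation}\label{fun}
{\rm Fun}_\cF(\cM_a,\cM)\simeq\widehat\cM .
\end{equation}
Finally, such a category of module functors is finite and semisimple \cite{ENO}.

Hats will denote quantities of the orbifold. For a simple $\rho\in\widehat\cM$, let $N_\rho^{\,b}$ be the multiplicity of $b$ in the underlying object of $\cM$. We put $g(\rho)=\sum_bN_\rho^{\,b}g_b$.

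\begin{result}[Exact sector amplitudes]\label{r:exact}
The sectors of $\cH_{ab}$ are labelled by the simple $\rho\in\widehat\cM$ with $N_\rho^{\,b}>0$, and $\cA_{ab}\cong\bigoplus_\rho\Mat(N_\rho^{\,b})$. At every cutoff,
\begin{equation}\label{exact}
Z^\rho_{ab}(q)=N_\rho^{\,b}\,\widehat Z_{\hat a\rho}(q)=N_\rho^{\,b}\sum_i\hat n_{i\hat a}^{\,\rho}\,\chi_i(q).
\end{equation}
Hence $S_n(\rho)$ equals $\log N_\rho^{\,b}$ plus the unresolved entropy of the orbifold with boundaries $\hat a$ and $\rho$. As $\epsilon\to0$,
\begin{equation}\label{limit}
p_\rho=\frac{N_\rho^{\,b}\,g(\rho)}{d_A\,g_b},\qquad
S_n(\rho)=\frac{c_{\rm eff}}6\,\frac{n+1}n\log\frac L\epsilon+\log(m_\Omega g_ag_b)+\log p_\rho+o(1).
\end{equation}
\end{result}

\begin{derivation}
We first show that $\widehat\cM$ is indecomposable. Given a decomposition, project each free module $A\lact m$ onto the first summand. These projections are $A$-linear, natural in $m$, and compatible with $\ract$. They therefore define an $A$-linear endomorphism of $A$ in $\cD$. The space of such endomorphisms is $\Hom(1,A)=\End(a)=\mathbb C$, so the projection is $0$ or $1$. Every simple module is a summand of a free one, so the decomposition is trivial.

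Frobenius reciprocity gives $A\lact b=\bigoplus_\rho N_\rho^{\,b}\,\rho$. It also gives the isomorphism
\begin{equation}
\Hom(b,a\ract i)\cong\Hom_A(A\lact b,\hat a\ract i),\qquad f\mapsto f^\sharp=(e\ract i)\circ(A\lact f).
\end{equation}
By the definition of $A$, each junction has the form $u=e\circ(u'\lact a)$ for a unique $u':x\to A$. Put $w=(u'\lact b)\circ v\in\Hom(b,A\lact b)$, and let $w^\sharp\in\End_A(A\lact b)$ be its $A$-linear extension. Naturality turns \eqref{lasso} into $\widehat\cL_{x;u,v}f=f^\sharp\circ w$. Equivalently,
\begin{equation}\label{precomp}
(\widehat\cL_{x;u,v}f)^\sharp=f^\sharp\circ w^\sharp .
\end{equation}
The morphisms $w$ span $\Hom(b,A\lact b)$. So the lassos act as the whole algebra $\End_A(A\lact b)=\bigoplus_\rho\Mat(N_\rho^{\,b})$, by precomposition. In the decomposition
\begin{equation}
\Hom_A(A\lact b,\hat a\ract i)=\bigoplus_\rho\Hom_A(A\lact b,\rho)\otimes\Hom_A(\rho,\hat a\ract i)
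\end{equation}
they act irreducibly on the first factor and trivially on the second. Every $\rho$ occurs in some $\hat a\ract i$ by indecomposability, so the action on $\cH_{ab}$ is faithful. Taking traces gives \eqref{exact}.

For the limit, note that $g(\rho\ract i)=d_i\,g(\rho)$. The vector $g(\rho)$ thus lies in the image of the rank-one projector $\widehat\Pi_\Omega$, and $\hat g_\rho=\mu\,g(\rho)$ for some $\mu>0$. Sum \eqref{exact} over $\rho$ and compare leading terms. This gives $g_ag_b=\mu^2g_a\,g(A\lact b)=\mu^2d_A\,g_ag_b$, so
\begin{equation}\label{ghat}
\hat g_\rho=g(\rho)/\sqrt{d_A}.
\end{equation}
Equation \eqref{limit} follows from \eqref{g} and $\chi_\Omega(\tilde q)\sim m_\Omega\tilde q^{-c_{\rm eff}/24}$, because $q\to q^n$ sends $\tilde q\to\tilde q^{1/n}$.
\end{derivation}

For unitary theories, \eqref{limit} is the formula of \cite{CRZ1} written with $g$-factors. The derivation shows that it holds for non-unitary theories as well, diagonal or not, with Perron--Frobenius dimensions. No weak or strong symmetry of the boundaries was assumed.

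\subsection*{Boundaries created by a defect}

Often the orbifold is the original theory. This can be checked with integers alone.

\begin{result}[Resolution from fusion coefficients]\label{r:integer}
Suppose that $a=y\lact a_0$ for a line $y\in\cD$ and an elementary boundary $a_0$, and that
\begin{equation}\label{test}
y\otimes\bar y\cong\bigoplus_{x\in\Irr\cF}\tilde n_{xa}^{\,a}\,x .
\end{equation}
Then the sectors of $\cH_{ab}$ are labelled by the elementary boundaries $c$ with $\tilde n_{yc}^{\,b}>0$, and
\begin{equation}\label{integer}
Z^c_{ab}(q)=\tilde n_{yc}^{\,b}\,Z_{a_0c}(q),\qquad p_c=\frac{\tilde n_{yc}^{\,b}\,g_c}{d_y\,g_b}.
\end{equation}
\end{result}

\begin{derivation}
By \eqref{test} the algebra $y\otimes\bar y$ lies in $\cF$. It acts on $a=y\lact a_0$, which gives an algebra map $y\otimes\bar y\to A$. On multiplicity spaces this is the map $\Hom(x\otimes y,y)\to\Hom(x\lact a,a)$, $u\mapsto u\lact a_0$. It is injective, because $\cD$ is semisimple and no non-zero line annihilates $a_0$. The dimensions agree by \eqref{test}, so it is an isomorphism.

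The algebra $y\otimes\bar y$ is Morita equivalent to the unit. Hence $c\mapsto y\lact c$ is an equivalence $\cM\simeq\widehat\cM$ of module categories, and it sends $a_0$ to $\hat a$. Now apply Result~\ref{r:exact} with $N_c^{\,b}=\tilde n_{yc}^{\,b}$, $g(y\lact c)=d_yg_c$ and $d_A=d_y^2$.
\end{derivation}

Moving a line from one boundary to the other is a familiar operation \cite{GW}. Condition \eqref{test} guarantees that the resulting decomposition is the symmetry resolution.

\paragraph{Diagonal theories.}
Take $y=a$ and $a_0=0$. Then \eqref{test} says that $a\otimes\bar a$ lies in $\cF$. In that case $Z^c_{ab}=N_{ac}^{\,b}\chi_c$ and $p_c=N_{ac}^{\,b}d_c/(d_ad_b)$, which is the formula of \cite{BGPS}. The condition is also necessary for each sector of $\cH_{aa}$ to hold a single character. If it fails, the sector $\hat a$ has probability $1/d_A>1/d_a^2$, so it contains more than the vacuum module.

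\paragraph{Cloaking boundaries.}
Suppose that no non-trivial line of $\cF$ can end on $a_0$. The boundaries $x\lact a_0$ are then elementary and distinct, and each satisfies \eqref{test} with $y=x$. The state $\sum_xd_x\|x\lact a_0\rangle\!\rangle$ is an eigenstate of every $\cL_z$, with eigenvalue $d_z$. For a unitary diagonal theory and $a_0=0$ it is the cloaking state of \cite{BR}, up to normalization. By \eqref{integer}, its amplitude in the sector $z\lact a_0$ is
\begin{equation}
\sum_{x,x'}d_xd_{x'}N_{xz}^{\,x'}\,Z_{a_0,\,z\lact a_0}(q)=D_\cF\,d_z\,Z_{a_0,\,z\lact a_0}(q).
\end{equation}
The limiting weights are $d_z^2/D_\cF$. This derives the cloaking formula of \cite{Saura,BGPS} and extends it to non-diagonal theories.

\subsection*{A sum rule for the corrections}

The orbifold in Result~\ref{r:exact} depends on the boundary. It drops out when we sum the squared corrections over all boundaries.

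\begin{result}[Sum rule]\label{r:sum}
Define
\begin{equation}\label{kappa}
\kappa_j=D_\cF\,(SM^\cF S^\dagger)_{jj}-M_{jj}.
\end{equation}
Then $\kappa_j\ge0$ and $\kappa_\Omega=0$. At every cutoff,
\begin{equation}\label{sumrule}
\sum_{a,b}Z_{ab}(q)^2\sum_\rho\frac{(p_\rho(q)-p_\rho)^2}{p_\rho}
=\sum_j\frac{\kappa_j}{S_{0j}^2}\,\chi_j(\tilde q)^2=:E(q)^2,
\end{equation}
where $\rho$ runs over the sectors of $\cH_{ab}$. In a unitary theory $\kappa_j=\sum_{x\ne1}d_xM^{(x)}_{jj}$, where $M^{(x)}$ is the multiplicity matrix of the $x$-twisted sector.
\end{result}

\begin{derivation}
Fix $a$, and replace the characters $\chi_j(\tilde q)$ by arbitrary complex numbers $s_j$. That is, put
\[
z=\sum_j\frac{s_j}{S_{0j}}\Pi_j,\qquad \hat z=\sum_j\frac{s_j}{S_{0j}}\widehat\Pi_j,\qquad z^\rho_{ab}=N_\rho^{\,b}\,\hat z_{\hat a\rho}.
\]
We have $\sum_\rho z^\rho_{ab}=z_{ab}$, because $n_{ia}^{\,b}=\sum_\rho N_\rho^{\,b}\hat n_{i\hat a}^{\,\rho}$. Since $\sum_\rho p_\rho=1$,
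\begin{equation}
\Sigma_a:=\sum_{b,\rho}\frac{|z^\rho_{ab}-p_\rho z_{ab}|^2}{p_\rho}=\sum_{b,\rho}\frac{|z^\rho_{ab}|^2}{p_\rho}-\sum_b|z_{ab}|^2 .
\end{equation}
Insert $p_\rho$ from \eqref{limit}. The sum over $b$ in the first term can then be done:
\begin{equation}
\sum_{b,\rho}\frac{|z^\rho_{ab}|^2}{p_\rho}
=d_A\sum_\rho|\hat z_{\hat a\rho}|^2\,\frac{\sum_bN_\rho^{\,b}g_b}{g(\rho)}
=d_A\,(\hat z\hat z^\dagger)_{\hat a\hat a}.
\end{equation}
The second term is $(zz^\dagger)_{aa}$. Orthogonality of the projectors gives
\begin{equation}\label{kappaa}
\Sigma_a=\sum_j\frac{\kappa^a_j}{S_{0j}^2}\,|s_j|^2,\qquad
\kappa_j^a=d_A\,(\widehat\Pi_j)_{\hat a\hat a}-(\Pi_j)_{aa}.
\end{equation}
As $\Sigma_a\ge0$ for all $s$, every $\kappa^a_j$ is non-negative. Equations \eqref{g} and \eqref{ghat} give $\kappa^a_\Omega=0$.

It remains to show that $\sum_a\kappa_j^a=\kappa_j$. In Appendix~\ref{a:count} we show that $\hat n_{i\hat a}^{\,\hat a}$ depends only on the orbit of $a$, and that
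\begin{equation}\label{count}
\sum_{\rm orbits}\hat n_{i\hat a}^{\,\hat a}=\sum_{k,l}M^\cF_{kl}\,N_{k\bar l}^{\,i}.
\end{equation}
Consider also $R=\sum_xd_x\tilde n_x$, whose diagonal entries are the numbers $d_{A_a}$. It obeys $R^2=D_\cF R$ and has positive entries on each orbit. So $R/D_\cF$ is a rank-one projector on each orbit, and the sum of $d_{A_a}$ over an orbit is $D_\cF$. Combining this with \eqref{Pi}, \eqref{count} and the Verlinde formula,
\begin{equation}
\sum_ad_{A_a}(\widehat\Pi_j)_{\hat a\hat a}
=D_\cF\,S_{0j}\sum_{i,k,l}S_{ij}N_{k\bar l}^{\,i}M_{kl}^\cF
=D_\cF\sum_{k,l}S_{kj}M^\cF_{kl}\overline{S_{lj}}.
\end{equation}
For trivial $\cF$ the same identity reads $\sum_a(\Pi_j)_{aa}=(SMS^\dagger)_{jj}=M_{jj}$. Subtracting the two and setting $s_j=\chi_j(\tilde q)$ gives \eqref{sumrule}.

Finally, the modular transformation maps the torus trace of $\cL_x$ to the partition function of the twisted sector \cite{PZ1}. In a unitary theory the trace of \eqref{transparent} therefore gives $D_\cF\,SM^\cF S^\dagger=\sum_xd_xM^{(x)}$, with $M^{(1)}=M$.
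\end{derivation}

The unresolved identity used here, $\tr\Pi_j=M_{jj}$, is the classical relation between annulus and torus data; see \cite{PZ2}.

\paragraph{Error bound.}
Put $\delta(q)=p_\rho(q)/p_\rho-1$. The definitions and \eqref{sumrule} give, for every sector and every cutoff,
\begin{equation}\label{bound}
S_n(\rho)-S_n-\log p_\rho=\frac{\log\big(1+\delta(q^n)\big)-n\log\big(1+\delta(q)\big)}{1-n},\qquad
|\delta(q)|\le\frac{E(q)}{\sqrt{p_\rho}\,Z_{ab}(q)}.
\end{equation}
Summing \eqref{kappaa} over $j$ and $a$ gives $\sum_j\kappa_j=\sum_a(d_{A_a}-1)$. Thus $E$ vanishes only when no non-trivial line can end on any boundary. In that case every annulus has a single sector.

\paragraph{Optimal exponent.}
In all other cases, let
\begin{equation}\label{eta}
\eta=\min\{h_j-h_\Omega:\ \kappa_j>0\}>0 .
\end{equation}
Then $E/Z_{ab}$ is of exact order $\tilde q^{\eta}$. The function $\delta$ is a ratio of linear combinations of characters, so it has a convergent expansion $\delta=C\tilde q^\eta+\cdots$ in fractional powers of $\tilde q$. Since \eqref{sumrule} is an equality, $C\ne0$ for at least one triple $(a,b,\rho)$. Expanding \eqref{bound}, and differentiating termwise for $n\to1$, we obtain
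\begin{equation}\label{rate}
S_n(\rho)-S_n-\log p_\rho=\big(C+o(1)\big)\times
\begin{cases}
\frac1{1-n}\,(\epsilon/L)^{4\eta/n},&n>1,\\[3pt]
-4\eta\,(\epsilon/L)^{4\eta}\log(L/\epsilon),&n=1,\\[3pt]
-\frac n{1-n}\,(\epsilon/L)^{4\eta},&0<n<1.
\end{cases}
\end{equation}
The exponent holds for all boundaries and cannot be improved. In a unitary theory, $2\eta$ is the dimension of the lightest twisted-sector primary with equal left and right labels. The $n$-dependence is that of the ``unusual corrections'' of \cite{CC}.

\section{SREE in unitary rational CFTs}\label{s:unitary}

\subsection{The $\frac12E_6$ resolution of $SU(2)_{10}$}\label{s:e6}

We follow the notation of \cite{BGPS}. The primaries have spins $j=0,\frac12,\dots,5$ and weights $j(j+1)/12$, and $c=5/2$. The boundaries are the nodes of the $E_6$ graph, with $1,\dots,5$ along the chain and $6$ attached to $3$. Six lines $\cL_a$ create them from node $1$, and act on them by the graph fusion coefficients $\widehat N_{ab}^{\,c}$ \cite{PZ2,KO}. The symmetry $\cF$ consists of $I=\cL_1$, $X=\cL_5$ and $Y=\cL_3$, with
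\begin{equation}
X^2=I,\qquad XY=YX=Y,\qquad Y^2=I+X+2Y,\qquad d:=d_Y=1+\sqrt3 .
\end{equation}
The remaining lines square to $\cL_2^2=\cL_4^2=I+Y$ and $\cL_6^2=I+X$. All lines are self-dual and all squares lie in $\cF$. Therefore \eqref{test} holds for every $a$, with $y=\cL_a$ and $a_0=1$. Result~\ref{r:integer} resolves all 36 annuli at once:
\begin{equation}
Z^c_{ab}=\widehat N_{ac}^{\,b}\,Z_{1c}.
\end{equation}

The case left open in \cite{BGPS} is $a=b=3$, the boundary called $Y$ there. Reading $Z_{1c}$ from the NIM-rep, we find three sectors:
\begin{equation}\label{e6}
Z^I=\chi_0+\chi_3,\qquad Z^X=\chi_2+\chi_5,\qquad Z^Y=2(\chi_1+\chi_2+\chi_3+\chi_4).
\end{equation}
Their sum is the known amplitude $\chi_0+2\chi_1+3\chi_2+3\chi_3+2\chi_4+\chi_5$. Table~\ref{t:e6} shows that the spins $2$ and $3$ are each shared between two sectors. No grouping of whole primaries can therefore produce this resolution.

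\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Spin&0&1&2&3&4&5\\
\midrule
Multiplicity&1&2&3&3&2&1\\
Representation of $\cA_{33}$&$I$&$Y$&$X\oplus Y$&$I\oplus Y$&$Y$&$X$\\
\bottomrule
\end{tabular}
\caption{Multiplicity spaces of the $Y|Y$ annulus. The representations $I,X,Y$ have dimensions $1,1,2$.}\label{t:e6}
\end{table}

Writing $\tilde\chi_j=\chi_j(\tilde q)$, the closed-channel forms are
\begin{equation}
\begin{split}
Z^{I},\,Z^{X}&=\tfrac12(\tilde\chi_0+\tilde\chi_2+\tilde\chi_3+\tilde\chi_5)\pm\tfrac1{\sqrt2}(\tilde\chi_{3/2}+\tilde\chi_{7/2}),\\
Z^Y&=(1+\sqrt3)(\tilde\chi_0+\tilde\chi_5)+(1-\sqrt3)(\tilde\chi_2+\tilde\chi_3).
\end{split}
\end{equation}
Hence $p_I=p_X=1-\frac{\sqrt3}2$ and $p_Y=\sqrt3-1$. For $n>1$ the entropies are
\begin{equation}
\begin{split}
S_n(I),\,S_n(X)&=\frac5{12}\frac{n+1}n\log\frac L\epsilon-\log2\mp\frac{4\sqrt2}{n-1}\Big(\frac\epsilon L\Big)^{5/(4n)}+\cdots,\\
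S_n(Y)&=\frac5{12}\frac{n+1}n\log\frac L\epsilon+\log(1+\sqrt3)+\frac{5(2-\sqrt3)}{n-1}\Big(\frac\epsilon L\Big)^{2/n}+\cdots .
\end{split}
\end{equation}

\paragraph{The open-channel defect action.}
We write elements of $\cA_{33}=\mathbb C\oplus\mathbb C\oplus\Mat(2)$ as $(\alpha,\beta,T)$. The algebra has dimension six. It is spanned by the identity, one $X$-lasso and four $Y$-lassos, which are therefore independent. By \eqref{e6}, the expectation value of $(\alpha,\beta,T)$ as $\epsilon\to0$ is proportional to $\alpha+\beta+d\tr T$. It vanishes on the lassos of $X$ and $Y$, because the twisted sectors of this unitary theory have no state of weight zero \cite{CRZ1}.

Normalize $\widehat X$ so that it squares to one and fixes the vacuum. Then $1+\beta+d\tr T=0$, with $\beta=\pm1$ and $\tr T\in\{0,\pm2\}$. This forces $\beta=-1$ and $\tr T=0$, so we may take $T={\rm diag}(1,-1)$.

A $Y$-lasso remains a $Y$-lasso when multiplied by $\widehat X$. It therefore obeys the two conditions $\alpha\pm\beta+d(T_{11}\pm T_{22})=0$. Their solutions form a four-dimensional space, so they are exactly the linear combinations of $Y$-lassos. We conclude that
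\begin{equation}
\widehat X=\big(1,-1,{\rm diag}(1,-1)\big),\qquad
\widehat Y(T)=\big(-d\,T_{11},\,-d\,T_{22},\,T\big),\quad T\in\Mat(2).
\end{equation}
The matrix $T$ parametrizes the choice of junctions. With Table~\ref{t:e6}, this gives the action on all of $\cH_{33}$ up to a change of basis. No $F$-symbol was used.

\paragraph{Check of the sum rule.}
The closed-channel eigenvalue of $Y$ equals $d$ when the left-moving spin is $0$ or $5$. The transparent fields are thus $\chi_0(\bar\chi_0+\bar\chi_3)+\chi_5(\bar\chi_2+\bar\chi_5)$. With $D_\cF=6+2\sqrt3$, \eqref{kappa} becomes $\kappa_j=2D_\cF S_{0j}(S_{0j}+S_{3j})-M_{jj}$. Its non-zero values are
\begin{equation}\label{e6kappa}
\kappa_{3/2}=\kappa_{7/2}=2+\sqrt3,\qquad\kappa_2=\kappa_3=1+\sqrt3 .
\end{equation}
We can also use the explicit resolution in \eqref{kappaa}. Let $\psi^j$ be the unit eigenvector of the graph for an exponent $j$. Then $\sum_a\kappa_j^a=(12+4\sqrt3)(\psi_1^j)^2-1$. Here $(\psi_1^j)^2$ equals $\frac{3-\sqrt3}{24}$ for $j=0,5$, equals $\frac14$ for $j=\frac32,\frac72$, and equals $\frac{3+\sqrt3}{24}$ for $j=2,3$. This reproduces \eqref{e6kappa}. The exponent is $\eta=h_{3/2}=5/16$, and it is attained in the sectors $I$ and $X$.

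\subsection{Two boundaries that modular data cannot distinguish}\label{s:nogo}

Integer data determined the $\frac12E_6$ resolution. We now show that the general expectation of \cite{BGPS} is nevertheless correct, so that the orbifold in Result~\ref{r:exact} cannot be replaced by such data. The example rests on a symmetry of the modular data that does not lift to the category. Related phenomena were found in \cite{Davydov,MS}.

\begin{result}[Modular data do not determine the SREE]\label{r:nogo}
For each odd prime $\ell$ there is a diagonal unitary RCFT with a symmetry $\cF$ and two strongly symmetric Cardy boundaries $a_\pm$ such that the following hold.
\begin{enumerate}
\item A permutation of the primaries preserves $S$, $T$ and all characters $\chi_i(q)$. It fixes every line of $\cF$ and exchanges $a_+$ with $a_-$.
\item The annulus $a_-|a_-$ has $2\ell^2$ sectors, each with $p_\rho=1/(2\ell^2)$.
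\item The annulus $a_+|a_+$ has $\ell^2$ sectors with $p_\rho=1/(2\ell^2)$, and one sector with $p_\rho=1/2$.
\end{enumerate}
\end{result}

In a diagonal theory, $S$ determines the fusion rules, the NIM-rep, the boundary states, the defect eigenvalues and the matrices $M^{(x)}$. By the first statement, any rule built from these data and the characters gives the same answer for $a_+$ and $a_-$. The true largest SREE differs by $2\log\ell$ as $\epsilon\to0$.

\begin{derivation}
\emph{The theory.} Let $\omega=e^{2\pi i/\ell}$, and put $\langle v,w\rangle=v_1w_2-v_2w_1$ on $\mathbb F_\ell^2$. The Heisenberg group $P=\mathbb F_\ell^2\times\mathbb F_\ell$ has the product
\[
(v,z)(w,z')=(v+w,\,z+z'+\langle v,w\rangle).
\]
It has the involution $t:(v_1,v_2,z)\mapsto(v_1,-v_2,-z)$. With $t$ acting on both factors, define
\begin{equation}
H=P\times P,\qquad G=H\rtimes\langle t\rangle,\qquad Q=\mathbb F_\ell^2\rtimes\langle t\rangle .
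\end{equation}
Adding the two vector components gives a surjection $G\to Q$. Its kernel $N$ consists of the elements $((v,z),(-v,z'))$.

Let $\mathcal V$ be the permutation orbifold of $|G|$ copies of the Moonshine module by the regular action of $G$. The group is solvable and the seed is holomorphic with $c=24$. By \cite[Theorem 4(a)]{EG}, $\mathcal V$ is then strongly rational and $\cC$ is the untwisted Drinfeld double of $G$. We take the diagonal theory, with $\cF=\Rep Q\subset\Rep G\subset\cC$.

Let $\sigma_\pm$ be the $\ell$-dimensional irreducible representation of $P$ with central character $\omega^{\pm z}$. Define
\begin{equation}
s_\pm=\sigma_+\boxtimes\sigma_\pm,\qquad a_\pm={\rm Ind}_H^G\,s_\pm .
\end{equation}
Since $t$ inverts the central character, $a_\pm$ is irreducible and restricts to $s_\pm\oplus\bar s_\pm$ on $H$. Its character vanishes outside the centre of $H$. On the centre it equals
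\begin{equation}\label{char}
\ell^2\big(\omega^{z\pm z'}+\omega^{-z\mp z'}\big).
\end{equation}
The centre lies in $N$, so $x\otimes a_\pm\cong d_x\,a_\pm$ for all $x\in\cF$. Both boundaries are thus strongly symmetric. The permutation in the first statement is constructed in Appendix~\ref{a:perm}.

\emph{The sectors.} Drop the subscript $\pm$ on $a$ and $s$. For $x\in\Rep Q$ we have $\Hom_G(x\otimes a,a)=\Hom_Q(x,\End_Na)$. Hence
\[
A=\End_Na=B\oplus\bar B,\qquad B=\End_Ns,\qquad\bar B=\End_N\bar s .
\]
The operators $\sigma_+(v,0)\otimes\sigma_\pm(v',0)$ form a basis of $\End s$. Conjugation by an element of $H$ with vector components $(w,w')$ multiplies such an operator by $\omega^{2\langle w,v\rangle\pm2\langle w',v'\rangle}$. Invariance under $N$ requires $v'=\pm v$. So $B$ has the basis
\begin{equation}
u_v=\sigma_+(v,0)\otimes\sigma_\pm(\pm v,0),\qquad u_vu_w=\omega^{r\langle v,w\rangle}u_{v+w},\qquad r=1\pm1 .
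\end{equation}
The group $H$ acts on $u_v$ by the character $\omega^{2\langle w+w',v\rangle}$. The basis $\bar u_v$ of $\bar B$ obeys the complex conjugate relations.

By \eqref{precomp} the sectors are the blocks of $\End_A(A\otimes a)=(A^{\rm op}\otimes\End a)^G$. As $N$ acts trivially on $A$, this algebra is $(A^{\rm op}\otimes A)^G$. As $t$ exchanges $B$ and $\bar B$, it is isomorphic to
\begin{equation}\label{twoblocks}
(B^{\rm op}\otimes B)^H\oplus(B^{\rm op}\otimes\bar B)^H .
\end{equation}
The two summands have the bases $e_v=u_v\otimes u_{-v}$ and $f_v=u_v\otimes\bar u_v$, with products
\begin{equation}
e_ve_w=e_{v+w},\qquad f_vf_w=\omega^{-2r\langle v,w\rangle}f_{v+w}.
\end{equation}
For $a_-$ we have $r=0$, and both summands are $\mathbb C^{\ell^2}$. For $a_+$ we have $r=2$. The cocycle is then non-degenerate, and the second summand is $\Mat(\ell)$.

On $\Rep G$ the function $g$ is proportional to the dimension. So by \eqref{limit}, $p_\rho$ is the normalized trace of the corresponding central idempotent on the vector space $A\otimes a$. Each summand in \eqref{twoblocks} has weight $1/2$. The elements $e_v$ and $f_v$ are traceless for $v\neq0$, so a commutative summand shares its weight equally among its $\ell^2$ blocks. This proves the second and third statements.
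\end{derivation}

\section{SREE in non-unitary rational CFTs}\label{s:nonunitary}

\subsection{The Lee--Yang model}

The primaries are $0$ and $\phi=\Omega$, with $h_\phi=-1/5$. We resolve by both Verlinde lines. The $\phi$-twisted sector contains a primary of type $(\phi,\phi)$. It is degenerate with the ground state, so twisted sectors are not suppressed.

Let $\varphi$ be the golden ratio. Then $S=(1+\varphi^2)^{-1/2}\left(\begin{smallmatrix}-\varphi&1\\1&\varphi\end{smallmatrix}\right)$ and $D_\cF=1+\varphi^2$. Only the vacuum is transparent, so \eqref{kappa} gives $\kappa_0=\varphi$ and $\kappa_\phi=0$. Thus $E^2=\sqrt5\,\chi_0(\tilde q)^2$ and $\eta=1/5$.

We can check this directly. Only the annulus $\phi|\phi$ has two sectors, with amplitudes $\chi_0,\chi_\phi$ and limiting probabilities $\varphi^{-2},\varphi^{-1}$. The left side of \eqref{sumrule} is
\begin{equation}
\varphi^{-1}\big(\varphi\chi_0(q)-\chi_\phi(q)\big)^2=\varphi^{-1}(1+\varphi^2)\,\chi_0(\tilde q)^2=\sqrt5\,\chi_0(\tilde q)^2,
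\end{equation}
as required.

\subsection{The non-diagonal minimal model $\cM(5,12)$}

The $E_6$ invariant of this model has $c=-39/10$ and $c_{\rm eff}=9/10$. It is the product of the Lee--Yang and Ising models, viewed as a Virasoro theory \cite{QRW}. Its extended chiral algebra is $\phi_{1,1}\oplus\phi_{1,7}$.

The primaries $\phi_{1,2j+1}$ obey the $SU(2)_{10}$ fusion rules, and the extension corresponds to the spins $0\oplus3$. These two facts fix the multiplicities between the induced modules \cite{KO}. The induced modules therefore generate six lines and six boundaries with the integer data of Section~\ref{s:e6}. Result~\ref{r:integer} gives, for the $Y|Y$ annulus,
\begin{equation}
Z^I=\chi_{1,1}+\chi_{1,7},\qquad Z^X=\chi_{1,5}+\chi_{1,11},\qquad
Z^Y=2(\chi_{1,3}+\chi_{1,5}+\chi_{1,7}+\chi_{1,9}).
\end{equation}
Again $p_I=p_X=1/d_Y^2$ and $p_Y=2/d_Y=\sqrt3-1$. The loop value in this model is $\langle Y\rangle=1-\sqrt3$. Using it in place of $d_Y$ would give a negative probability.

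\subsection{The Haagerup model $\mathcal R_{\kappa=4}$}

We take the data of this model from \cite{GKL,BGPS}, and assume as they do that it is realized by an RCFT. The symmetry consists of the lines $\Phi_1,\Phi_2,\Phi_3,\Phi_4,\Phi_7,\Phi_9$. The boundary is $\Phi_5$, with
\begin{equation}
\Phi_5\times\Phi_5=\Phi_1+\Phi_2+2\Phi_3+2\Phi_4+\Phi_7+\Phi_9 .
\end{equation}
Grouping the primaries by closed-channel eigenvalues gives three blocks, or five with an auxiliary line \cite{BGPS}. However, the product above lies in $\cF$, so Result~\ref{r:integer} applies. The lines stretched across the interval separate all six primaries. With $d_2=1$, $d_3=d_4=2+\sqrt3$, $d_7=d_9=1+\sqrt3$ and $d_5=3+\sqrt3$, we find
\begin{equation}
p_1=p_2=\frac{2-\sqrt3}6,\qquad p_3=p_4=\frac13,\qquad p_7=p_9=\frac{\sqrt3-1}6 .
\end{equation}
The resolution is complete without any auxiliary line.

\section{Summary and conclusion}\label{s:end}

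We have studied the categorical symmetry resolution of a single interval in an RCFT, at finite cutoff.

\medskip
\noindent\textbf{Summary of results.}
\begin{itemize}
\item \textbf{\textit{Exact amplitudes.}} Every sector amplitude is a multiple of an annulus amplitude of an orbifold. This holds for non-diagonal and non-unitary theories, for any fusion subcategory and for any pair of elementary boundaries. When \eqref{test} holds, the fusion coefficients and the NIM-rep determine the answer.
\item \textbf{\textit{Corrections.}} The sum rule \eqref{sumrule} expresses the total squared deviation from the asymptotic probabilities through torus data. It yields the bound \eqref{bound} and the optimal exponent \eqref{eta}.
\item \textbf{\textit{What closed-channel data determine.}} They determine the $\frac12E_6$ resolution. In general they fix the total size of the corrections, but they fix neither the number of sectors nor their probabilities.
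\end{itemize}

\noindent\textbf{\textit{Outlook.}}
Our results concern boundaries and lines that preserve a rational chiral algebra, and they assume a unique ground state. We have not fixed the normalization of the cloaking state. It would be interesting to find an analogue of the sum rule for irrational theories, where the sum over boundaries is no longer finite. Another open problem is to characterize the RCFTs in which integer data determine every resolution.

\appendix

\section{Counting neutral boundary fields}\label{a:count}

We derive \eqref{count}. Under the equivalence \eqref{fun}, the inclusion of $\cM_a$ corresponds to $\hat a$, and the functor $m\mapsto m\ract i$ corresponds to $\hat a\ract i$. So $\hat n_{i\hat a}^{\,\hat a}$ is the dimension of the space of natural families
\begin{equation}\label{family}
\xi_m:m\to m\ract i,\qquad \xi_{x\lact m}=x\lact\xi_m\quad(x\in\cF),
\end{equation}
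with $m\in\cM_a$. This number depends only on the orbit. Its sum over orbits counts the families \eqref{family} defined on all of $\cM$.

Bulk fields have a similar description \cite{FRS,Ostrik}. Modularity gives $Z(\cC)\simeq\cC\boxtimes\cC^{\rm rev}$ \cite[\S8.20]{EGNO}. For $\zeta\in Z(\cC)$, the half-braiding makes $m\mapsto m\ract\zeta$ a $\cC$-module functor. A bulk field of type $\zeta$ is a $\cC$-module natural transformation $\phi_m:m\to m\ract\zeta$. It is transparent when $\phi_{x\lact m}=x\lact\phi_m$ for all $x\in\cF$. For $\zeta=k\boxtimes\bar l$, the transparent fields form a space of dimension $M^\cF_{kl}$.

Now take $\zeta=I(i)=\bigoplus_kk\otimes i\otimes\bar k$, with its canonical half-braiding. The functor $I$ is adjoint to the forgetful functor $Z(\cC)\to\cC$ \cite[\S9.2]{EGNO}. Therefore
\[
I(i)\cong\bigoplus_{k,l}N_{k\bar l}^{\,i}\;k\boxtimes\bar l ,
\]
and the right side of \eqref{count} counts the transparent fields of type $I(i)$.

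By duality, a natural family $\phi_m:m\to m\ract I(i)$ is the same as a family
\[
\phi_{m,U}:m\ract U\to m\ract U\ract i
\]
that is natural in $m\in\cM$ and $U\in\cC$. The canonical half-braiding absorbs an object $U'$ by replacing $U$ with $U'\otimes U$. The $\cC$-module condition thus reads $\phi_{m\ract U',\,U}=\phi_{m,\,U'\otimes U}$. Its general solution is $\phi_{m,U}=\xi_{m\ract U}$, where $\xi_m=\phi_{m,0}$ is an arbitrary natural family $m\to m\ract i$. Since $x\lact(m\ract U)=(x\lact m)\ract U$, the field $\phi$ is transparent exactly when $\xi$ satisfies \eqref{family}. This proves \eqref{count}.

\section{The symmetry of the modular data}\label{a:perm}

We prove the first statement of Result~\ref{r:nogo}. Let $K=P\rtimes\langle t\rangle$, and call the elements of $P$ even. Then $G$ is the subgroup of $K\times K$ consisting of pairs of equal parity.

The map $(v,z)\mapsto(v,-z)$ is an anti-automorphism of $P$ that commutes with $t$. It extends to an involutive anti-automorphism $\vartheta$ of $K$ that fixes $t$. Define a bijection $\Theta$ and an automorphism $\Theta'$ of $G$ by
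\begin{equation}
\Theta(k_1,k_2)=(k_1,\vartheta(k_2)),\qquad\Theta'(k_1,k_2)=(k_1,\vartheta(k_2)^{-1}).
\end{equation}
They have the following properties:
\begin{enumerate}
\item[(i)] $\Theta$ preserves commuting pairs, and $\Theta(x^my^n)=\Theta(x)^m\Theta(y)^n$ whenever $xy=yx$.
\item[(ii)] $\Theta(kxk^{-1})=\Theta'(k)\,\Theta(x)\,\Theta'(k)^{-1}$ for all $k,x\in G$.
\end{enumerate}

The primaries of the double are the pairs $(x,\lambda)$, where $x\in G$ is taken up to conjugacy and $\lambda$ is an irreducible character of the centralizer $C_G(x)$. To each one associates a conjugation-invariant function $\Psi_{x,\lambda}$ on commuting pairs. It satisfies $\Psi_{x,\lambda}(x,y)=\lambda(y)$, and it vanishes when its first argument is not conjugate to $x$. These functions form a basis, in which $S$ and $T$ represent the action of $SL(2,\mathbb Z)$ on commuting pairs \cite{CGR}. By (i) and (ii), $\Theta$ acts on the invariant functions and commutes with $SL(2,\mathbb Z)$. We must show that it permutes the basis.

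Let $x=(x_1,x_2)$ and $K_r=C_K(x_r)$. Let $K_2^0$ be the even part of $K_2$. The group $C_G(x)\subset K_1\times K_2$ contains $1\times K_2^0$. So the centre of $\mathbb C[C_G(x)]$ lies in $\mathbb C[K_1]\otimes\mathcal Z$, where $\mathcal Z$ is the commutant of $K_2^0$ in $\mathbb C[K_2]$.

Restriction to a subgroup of index at most two is multiplicity free, so $\mathcal Z$ is commutative. The anti-automorphism $\vartheta$ is therefore multiplicative on $\mathcal Z$. By (ii), $\Theta$ maps class sums to class sums. Hence it is an algebra isomorphism from the centre of $\mathbb C[C_G(x)]$ to the centre of $\mathbb C[C_G(\Theta x)]$.

This isomorphism maps the primitive idempotents $\frac{\lambda(1)}{|C_G(x)|}\sum_y\overline{\lambda(y)}\,y$ to primitive idempotents, and it preserves the coefficient of the identity. It follows that $\lambda\circ\Theta$ is an irreducible character of $C_G(\Theta x)$. Thus
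\begin{equation}
\pi(x,\lambda)=(\Theta x,\lambda\circ\Theta)
\end{equation}
is a permutation of the primaries that preserves $S$ and $T$.

The conformal character of $(x,\lambda)$ is the pairing of $\Psi_{x,\lambda}$ with the twisted traces $Z(x',y';\tau)$ of the tensor power. For a permutation orbifold, such a trace depends only on the stabilizers in $\mathbb Z^2$ of the orbits of the commuting pair \cite{Bantay}. For the regular action, every stabilizer is the kernel of $(m,n)\mapsto x'^my'^n$. By (i), $\Theta$ preserves this kernel. So $\pi$ preserves all conformal characters.

On $\Rep G$, the permutation is $\lambda\mapsto\lambda\circ\Theta$. It sends $z'\to-z'$ in \eqref{char}, and so exchanges $a_+$ and $a_-$. Finally, $\Theta$ leaves the image in $Q$ of an element of $H$ unchanged. For any other element it changes the image $(v_1,v_2)t$ only in $v_2$, which does not affect the conjugacy class in $Q$. Hence $\pi$ fixes every line of $\cF=\Rep Q$.

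\end{document}
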